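\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\norm}[1]{\lVert#1\rVert}

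\begin{document}
\title[Nondivergence of arbitrary subgroup actions]{Uniform nondivergence of arbitrary subgroup actions on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice in a semisimple real algebraic group $G$. We determine all subgroups, and all subsemigroups, $H$ of $G$ for which some compact subset of $G/\Gamma$ meets every $H$-orbit. For arithmetic $\Gamma$ this proves a conjecture of H.~Zhang and R.~Zhang, who had treated reductive $H$, and answers their question about nonalgebraic subgroups.

We then show that, among connected subgroups with this property, the compact set can be chosen independently of $H$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $\bs G$ be a connected semisimple $\Q$-group, $\Gamma$ an arithmetic lattice in $G=\bs G(\R)$, and $X=G/\Gamma$. This article asks which subgroups of $G$ can have entire orbits arbitrarily far out in $X$. Our method also applies to semigroups, so we include them in the definition.

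\begin{definition}
A nonempty subsemigroup $H\subset G$ is \textit{uniformly non-divergent} if some compact subset of $X$ meets $Hx$ for all $x\in X$.
\end{definition}

Groups generated by unipotent flows are covered by the work of Dani and Margulis \cite{DM}. Groups with semisimple Zariski closure can be studied through random walks \cite{EM,BQ,BdS}. Tomanov and Weiss \cite{TW} showed that a maximal $\R$-split torus is uniformly non-divergent, and smaller tori are accessible through the covering theorems of McMullen \cite{Mc}, Solan \cite{So} and Solan--Tamam \cite{ST}.

Zhang and Zhang \cite{ZZ2} proposed a common explanation for these results. A \textit{proper $\Q$-quasiparabolic subgroup} is the stabilizer of a rational highest weight vector in a nontrivial absolutely irreducible $\Q$-representation of $\bs G$. Following \cite{ZZ2}, call a connected $\R$-group \textit{$\R$-isotropic} if its Levi factor is an almost direct product of an $\R$-split torus and a semisimple group without compact factors.

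\begin{conjecture}[{\cite[Conjecture 1.4]{ZZ2}}]\label{conj}
For a connected $\R$-isotropic subgroup $\bs H$ of $\bs G$, the group $\bs H(\R)$ is uniformly non-divergent if and only if no $G$-conjugate of $\bs H$ lies in a proper $\Q$-quasiparabolic subgroup.
\end{conjecture}

They proved this for reductive $\bs H$ \cite[Theorem 1.5]{ZZ2}, and noted that it also holds when $\bs G$ is $\Q$-split. For nonalgebraic subgroups one vector is not enough. They asked \cite[Question 1.10]{ZZ2} whether, for every closed subgroup, a failure of uniform nondivergence is explained by finitely many rational vectors. They confirmed this for the product of a semisimple group without compact factors and an $\R$-diagonalizable group commuting with it \cite[Theorem 1.7]{ZZ2}.

One can further ask how the compact set depends on $H$. By \cite[Theorem 1.4]{ZZ1}, one compact set serves all connected $\R$-split reductive subgroups whose centralizer is anisotropic modulo their center.

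We prove Conjecture \ref{conj}, answer the question affirmatively, and show that one compact set serves all connected uniformly non-divergent subgroups. We also remove the arithmeticity assumption on $\Gamma$.

\subsection{Notations}
Algebraic groups are written in boldface, their real points in Roman letters, and real Lie algebras in Gothic letters. Until Section \ref{sec:nonarith}, $\bs G$ and $\Gamma$ are as above and $r=\operatorname{rank}_\Q\bs G\geq1$; if $r=0$ then $X$ is compact. We fix the following data.
\begin{itemize}
\item A maximal $\Q$-split torus $\bs S$, a minimal parabolic $\Q$-subgroup $\bs P_0\supset\bs S$, and the maximal parabolic $\Q$-subgroups $\bs P_1,\dots,\bs P_r$ containing $\bs P_0$. We put $\bs P_I=\bigcap_{i\in I}\bs P_i$.
\item The representation $V=\bigwedge\mf g$ of $G$, with a norm. The rational vector $p_i\in V$ spans the top exterior power of the Lie algebra of the unipotent radical of $\bs P_i$. The stabilizer of its line is $\bs P_i$, which acts on it by the \textit{fundamental weight} $\chi_i$.
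\item The simplex $\Sigma=\{c\in\R_{\geq0}^r:\sum_i c_i=1\}$.
\end{itemize}
For $h\in G$, let $h_\hyp$ be the hyperbolic part in the real Jordan decomposition of $h$. For a subgroup $H$, let $H^+$ be the group generated by the unipotent one-parameter subgroups of the Zariski closure of $H$ in $G$. Put
\[
H^\sharp=\langle H^+,\ h_\hyp\ (h\in H)\rangle .
\]

\subsection{Main results}
Our first theorem is Conjecture \ref{conj}, together with an explicit criterion.

\begin{theorem}\label{thm:alg}
Let $\bs H$ be a connected $\R$-isotropic subgroup of $\bs G$. The following are equivalent:
\begin{itemize}
\item[(i)] $H$ is not uniformly non-divergent;
\item[(ii)] there are $g\in G$, a nonempty $I\subset\{1,\dots,r\}$ and \emph{positive} integers $n_i$ such that $g^{-1}\bs Hg\subset\bs P_I$ and $\prod_{i\in I}\chi_i^{n_i}$ is trivial on $g^{-1}\bs Hg$;
\item[(iii)] some $G$-conjugate of $\bs H$ lies in a proper $\Q$-quasiparabolic subgroup.
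\end{itemize}
\end{theorem}

Passing to a cocompact subgroup does not affect uniform nondivergence, so this decides the matter for every real algebraic subgroup. In the reductive case, \cite{ZZ2} has linear dependence of the $\chi_i$ in place of (ii). In general the signs matter, see Example \ref{ex:sl3}.

Theorem \ref{thm:alg} is a special case of the next result, which has no hypothesis on $H$. The equivalence of (1) and (3) answers \cite[Question 1.10]{ZZ2}.

\begin{theorem}\label{thm:main}
Let $H$ be a nonempty subsemigroup of $G$. The following are equivalent:
\begin{itemize}
\item[(1)] $H$ is not uniformly non-divergent;
\item[(2)] there are $g\in G$ and $c\in\Sigma$ such that
\[
\sup_{h\in H}\ \prod_{i=1}^r\norm{hgp_i}^{c_i}<\infty;
\]
\item[(3)] there are finitely many nonzero rational vectors $v_i$ in $\Q$-representations of $\bs G$ with the following property: for each $\ep>0$, some $g\in G$ satisfies $\min_i\norm{hgv_i}<\ep$ for all $h\in H$.
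\end{itemize}
In \textup{(3)} one can always take $v_i=p_i$, $1\leq i\leq r$. If $H$ is a group, these are also equivalent to:
\begin{itemize}
\item[(4)] there are $g\in G$ and $c\in\Sigma$, with support $I$, such that $g^{-1}H^\sharp g\subset P_I$ and $\prod_{i\in I}|\chi_i|^{c_i}=1$ on $g^{-1}H^\sharp g$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:main}
(a) The function $g\mapsto\sum_i c_i\log\norm{gp_i}$ is, for a suitable norm, a multiple of a Busemann function on the symmetric space of $G$. Thus (2) says that some conjugate of $H$ has an orbit inside a horoball centered at a point of the rational Tits building.

(b) Since $G=G^\circ P_0$, the element $g$ in (2) can be taken in $G^\circ$. The proof then shows that for $H,\Gamma\subset G^\circ$ the same criterion holds on $G^\circ/\Gamma$.
\end{remark}

\begin{corollary}\label{cor:stable}
Every uniformly non-divergent semigroup contains a finite set $E$ such that $E$, and every sufficiently small perturbation of $E$ in $G$, generates a uniformly non-divergent semigroup.
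\end{corollary}

The compact set given by the proof of Theorem \ref{thm:main} depends on $H$. For connected groups this dependence can be removed.

\begin{theorem}\label{thm:universal}
There is a compact set $C\subset X$, depending only on $G$ and $\Gamma$, with the following property. If $H$ is a connected Lie subgroup of $G$, not necessarily closed, then either $H$ satisfies the conditions of Theorem \ref{thm:main}, or every $H$-orbit meets $C$.
\end{theorem}

Finally, we treat arbitrary lattices, including reducible ones with nonarithmetic factors. The case of algebraic $H$ in real rank one is \cite[Theorem 1.14]{ZZ2}.

\begin{theorem}\label{thm:nonarith}
Let $\bs G$ be a connected semisimple $\R$-group of adjoint type without compact factors, and let $\Gamma$ be any lattice in $G$. Let $P_1,\dots,P_r$ be the parabolic subgroups attached to $\Gamma$ in Section \ref{sec:nonarith}. Then Theorem \ref{thm:main} (with $v_i=p_i$ in \textup{(3)}), Corollary \ref{cor:stable} and Theorem \ref{thm:universal} hold for $G/\Gamma$.
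\end{theorem}

The restrictions on $\bs G$ are harmless: dividing by the center and the compact factors replaces $G/\Gamma$ by its image under a proper equivariant map.

\subsection{Proof of Theorem \ref{thm:alg} assuming Theorem \ref{thm:main}}
\begin{proof}[(i)$\implies$(ii)]
Let $\bs A$ be the central torus of a Levi factor of $\bs H$. The group $H^\sharp$ contains $H^+A^\circ=H^\circ$, which is Zariski dense in $\bs H$. After conjugating $\bs H$, condition (4) gives $\bs H\subset\bs P_I$ and $\sum_{i\in I}c_i\,d\chi_i=0$ on $\mf a$. In a basis of characters of $\bs A$ this is a linear system with integer coefficients. It has a positive real solution, hence a positive integral solution $(n_i)$. The character $\prod\chi_i^{n_i}$ is trivial on $\bs A$, and therefore on $\bs H$.
\end{proof}

\begin{proof}[(ii)$\implies$(iii)]
The rational vector $v=\bigotimes_{i\in I}p_i^{\otimes n_i}$ is fixed by $g^{-1}\bs Hg$. The group $\bs P_0$ acts on its line by a nontrivial character. So $v$ is a highest weight vector and generates a nontrivial absolutely irreducible $\Q$-representation.
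\end{proof}

\begin{proof}[(iii)$\implies$(i)]
This is the obstruction observed in \cite{ZZ2}. Let $g^{-1}\bs Hg$ fix the rational highest weight vector $v$. The stabilizer of the line through $v$ acts on it by a nontrivial $\Q$-character, so there are $s_n\in G$ with $s_nv=\ep_nv$ and $\ep_n\to0$. Then $hgs_nv=\ep_ngv$ for all $h\in H$, and (3) holds.
\end{proof}

\subsection{Examples}
\begin{example}\label{ex:sl3}
Let $\bs G$ be the restriction of scalars of $\bs{\mathrm{SL}}_3$ from a real quadratic field, so that $G=\mathrm{SL}_3(\R)^2$ and $r=2$. Let $U\subset\mathrm{SL}_3(\R)$ be the upper unitriangular group and $a_t=\operatorname{diag}(e^t,1,e^{-t})$. For $\theta>0$ put
\[
H_\theta=\{(a_t,a_{\theta t}):t\in\R\}\ltimes(U\times\{1\}).
\]
An $H_\theta$-invariant flag is standard in the first factor and a coordinate flag in the second. Up to order and a common positive factor, the possible values of $(d\chi_1,d\chi_2)$ on the generator of the flow are
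\[
(1+\theta,1+\theta),\quad(1+\theta,1),\quad(1,1-\theta),\quad(1-\theta,1-\theta).
\]
By (4), $H_\theta$ is uniformly non-divergent exactly when $\theta<1$, although the two weights are always linearly dependent. By Theorem \ref{thm:universal}, the compact set need not grow as $\theta$ increases to $1$. For irrational $\theta>1$ the exponents $c_i$ must be irrational.
\end{example}

\begin{example}
Let $G=\mathrm{SL}_2(\R)$ and $\Gamma=\mathrm{SL}_2(\Z)$. Each $g\Gamma g^{-1}$ is Zariski dense, so it is uniformly non-divergent by (4). It fixes the point $g\Gamma$, which may be anywhere in $X$. Hence connectedness cannot be dropped from Theorem \ref{thm:universal}.
\end{example}

\subsection{Overview of the proof strategy}
We use a height $F$ on $X$, essentially the squared length of the vector of Harder--Narasimhan slopes. Near any point, $F$ varies like a single Busemann function multiplied by the depth of the point in the cusp, with an error that does not grow with the depth. If (2) fails, finitely many elements of $H$ therefore suffice to decrease $F$ everywhere outside a compact set. This is the push-out scheme of \cite{TW}, run with a different function.

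For Theorem \ref{thm:universal}, let $N=[H,H]$. By Dani--Margulis, we only need a point of $\overline{Hx}$ at which no $N$-invariant rational parabolic subgroup is small; the same reduction is used in \cite{ZZ1,ZZ2} for semisimple $N$. We first show that at a generic point of a minimal set, the rational hull of $N$ is reductive. At such a point, the weights of $H$ along any invariant rational flag satisfy a linear independence condition like those in \cite{So,ST,ZZ2}. The covering theorems of those papers rest on convexity, which is not available for general $H$. We use Brouwer's fixed point theorem instead.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:height} constructs the height. Theorem \ref{thm:main} and Corollary \ref{cor:stable} are proved in Section \ref{sec:main}, Theorem \ref{thm:universal} in Section \ref{sec:universal}, and Theorem \ref{thm:nonarith} in Section \ref{sec:nonarith}.

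\section{Preliminaries}\label{sec:prelim}
Our statements depend only on the commensurability class of $\Gamma$. We may thus assume that $\bs G\subset\bs{\mathrm{SL}}_d$ over $\Q$ and $\Gamma=G\cap\mathrm{SL}_d(\Z)$. By \cite{Mo1} there is an inner product on $\R^d$ whose isometries in $G$ form a maximal compact subgroup $K$. We scale it so that $\Z^d$ has covolume one, and we take the norm on $V$ to be Euclidean and $K$-invariant. Let $V_\Z\subset V$ be the $\Gamma$-invariant lattice defined by the integral matrices in $\mf g$. Using operator norms on $V$, put
\[
\ell(h)=\log\max(\norm h,\norm{h^{-1}}).
\]
For the structure theory of algebraic groups we refer to \cite{Bo2}. In particular, maximal $\R$-split tori of a linear $\R$-group are conjugate under its real points.

\subsection{Parabolic subgroups}
Let $\cP$ be the countable set of maximal proper parabolic $\Q$-subgroups. Each $P\in\cP$ is conjugate to exactly one $P_i$, and $i$ is its \textit{type}. A \textit{flag} is a set $\{qP_iq^{-1}:i\in I\}$ with $q\in\bs G(\Q)$. Let $p_P\in V_\Z$ be the primitive vector, unique up to sign, representing the Lie algebra of the unipotent radical of $P$. We take $p_i=p_{P_i}$.

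By reduction theory \cite{Bo1}, $\bs G(\Q)=\Gamma\,\Xi\,\bs P_0(\Q)$ for a finite set $\Xi$, and the following compactness criterion holds (cf.\ \cite[Section 3]{TW}).

\begin{lemma}\label{lem:compact}
A set $\Omega\subset G$ has relatively compact image in $X$ if and only if $\inf\{\norm{gp_P}:g\in\Omega,\ P\in\cP\}>0$.
\end{lemma}

\subsection{Fundamental weights}
Define $\omega_i\in\mf s$ by $\tr(Y\omega_i)=d\chi_i(Y)$ for $Y\in\mf s$. The $\omega_i$ form a basis of $\mf s$ and generate the closed positive Weyl chamber. The centralizer of $\mf s_I=\operatorname{span}\{\omega_i:i\in I\}$ is a Levi subgroup of $P_I$.

An \textit{apartment} is a subspace $\Ad(q)\mf s$ with $q\in\bs G(\Q)$. Let $\cC$ be the union of the apartments, and put $|\xi|^2=\tr(\xi^2)$ for $\xi\in\cC$. Let $W^t_\xi\subset\R^d$ be the sum of the eigenspaces of $\xi$ with eigenvalue at least $t$. These subspaces are rational. Their common stabilizer $\bs P_\xi$ is the parabolic $\Q$-subgroup defined by $\xi$.

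Write $\xi=\Ad(q)\sum_i c_i\omega_i$ with $q\in\bs G(\Q)$ and $c_i\geq0$. Set $m_P(\xi)=c_i$ if $P=qP_iq^{-1}$, and $m_P(\xi)=0$ for all other $P\in\cP$. This does not depend on $q$, and $P_\xi$ is the intersection of those $P$ with $m_P(\xi)>0$. The map $\xi\mapsto(m_P(\xi))\in\ell^1(\cP)$ is linear on each closed Weyl chamber. Hence it is Lipschitz on each apartment, with a uniform constant, and $\sum_Pm_P(\xi)$ is comparable to $|\xi|$.

Call $\xi$ and $\Ad(p)\xi$ \textit{equivalent} if $p\in\bs P_\xi(\Q)$. Equivalent elements have the same $W^t_\xi$, $m_P(\xi)$ and $|\xi|$. Any two parabolic $\Q$-subgroups contain a common maximal $\Q$-split torus. So any two elements of $\cC$ are equivalent to elements of a common apartment.

If $Y\in\mf p_\xi$, then summation by parts and $\tr Y=0$ give
\begin{equation}\label{eq:integral}
\tr(Y\xi)=\int_\R\tr(Y|_{W^t_\xi})\,dt .
\end{equation}
Thus $Y\mapsto\tr(Y\omega_i)$ is a linear combination of differentials of $\Q$-characters of $\bs P_i$. Such a combination is determined by its restriction to $\mf s$, so
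\begin{equation}\label{eq:trace}
\tr(Y\omega_i)=d\chi_i(Y)\qquad\text{for all }Y\in\mf p_i.
\end{equation}

\subsection{Unipotent flows}
We need the following theorem of Dani and Margulis. For the trivial one-parameter group it reduces to Lemma \ref{lem:compact}.

\begin{theorem}[{\cite[Theorem 2]{DM}}]\label{thm:DM}
Given $\ep,\delta>0$, there is a compact set $C\subset X$ with the following property. Let $\{u_t\}$ be a unipotent one-parameter subgroup of $G$ and let $g\in G$. Suppose that $\norm{gp_P}\geq\ep$ for every $P\in\cP$ containing $g^{-1}\{u_t\}g$. Then, for all large $T$, the set $\{t\in[0,T]:u_tg\Gamma\in C\}$ has measure at least $(1-\delta)T$.
\end{theorem}

Say that a connected Lie subgroup $N\subset G$ is \textit{of unipotent type} if $\mf n=\mf m\ltimes\mf w$, where $\mf m$ is semisimple without compact factors and the ideal $\mf w$ consists of nilpotent matrices. Such a group is generated by unipotent elements, so it fixes every vector of $V$ whose line it preserves.

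\begin{corollary}\label{cor:DM}
For each $\ep>0$ there is a compact set $C_\ep\subset X$ with the following property. If $N$ is of unipotent type, $g\in G$, and $\norm{gp_P}\geq\ep$ for every $P\in\cP$ containing $g^{-1}Ng$, then $Ng\Gamma$ meets $C_\ep$.
\end{corollary}

\begin{proof}
Let $M$ be the connected group with Lie algebra $\mf m$. Take a nilpotent $Y_0\in\mf m$ with a nonzero component in each simple factor. The analytic map $(m,Y)\mapsto\Ad(m)Y_0+Y$ on the connected manifold $M\times\mf w$ takes nilpotent values, and these span $\mf n$. The preimage of a proper subspace of $\mf n$ is therefore a null set. As $\cP$ is countable, some value $Y_1$ lies in $\Ad(g)\mf p$ only for those $P\in\cP$ that contain $g^{-1}Ng$. Apply Theorem \ref{thm:DM} to $u_t=\exp(tY_1)$.
\end{proof}

\section{A height function}\label{sec:height}
For a subgroup $L\subset G$, let $\cP^L=\{P\in\cP:L\subset P\}$.

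\begin{proposition}\label{prop:height}
There is $B>0$ with the following property. For every subgroup $L\subset G$ there are functions $F:G\to[0,\infty)$ and $m_P:G\to[0,\infty)$, $P\in\cP^L$, such that for all $g,h\in G$, with $m(g)=\sum_Pm_P(g)$:
\begin{itemize}
\item[(a)] $\{P:m_P(g)>0\}$ is a flag, and $\sum_P|m_P(hg)-m_P(g)|\leq B\ell(h)$;
\item[(b)] $\sum_Pm_P(g)\log\norm{gp_P}\leq Bm(g)$;
\item[(c)] $F(g)\leq Bm(g)^2$, and $\log\norm{gp_P}\geq-F(g)-B$ for all $P\in\cP^L$;
\item[(d)] $\displaystyle F(hg)\leq F(g)-\sum_Pm_P(g)\log\frac{\norm{hgp_P}}{\norm{gp_P}}+B\ell(h)^2$.
\end{itemize}
If $L$ is trivial, then $F$ is right $\Gamma$-invariant.
\end{proposition}

The construction is a variational form of the canonical filtration of a lattice \cite{Gr}. For trivial $L$, the function $\sqrt{2F}$ is essentially the Kempf height of K\"ohl, and (d) is a form of the estimate \cite[(1.1)]{Ko}, which he applies to filling functions. A non-expansion property like (a) appears in work of Cornut \cite{Co}. Since we need the version relative to $L$, we give a full proof.

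For a rational subspace $W\subset\R^d$, let $v_W$ be the wedge product of a basis of $W\cap\Z^d$, with $v_{\{0\}}=1$. For $g\in G$ and $\xi\in\cC$ define
\[
\deg_g(\xi)=-\int_\R\log\norm{gv_{W^t_\xi}}\,dt .
\]
The integrand vanishes for large $|t|$. The function $\deg_g$ is positively homogeneous and constant on equivalence classes. In the rest of this section, implied constants depend only on the data fixed in Section \ref{sec:prelim}.

\begin{lemma}\label{lem:deg}
\textup{(i)} The function $\deg_g$ is continuous and concave on each apartment.

\textup{(ii)} There is a $\Gamma$-invariant function $\beta$ on $\cC$, independent of $g$ and with $\beta(\xi)=O(|\xi|)$, such that
\[
\deg_g(\xi)=\beta(\xi)-\sum_Pm_P(\xi)\log\norm{gp_P}.
\]

\textup{(iii)} On each apartment, $\deg_{hg}-\deg_g$ is Lipschitz with constant $O(\ell(h))$.
\end{lemma}

\begin{proof}
(i) Diagonalize the apartment in a rational basis of $\R^d$, and let $x_1,\dots,x_d$ be the diagonal entries of $\xi$. For $A\subset\{1,\dots,d\}$ let $\delta(A)=-\log\norm{gv_W}$, where $W$ is spanned by the basis vectors indexed by $A$. On the region $x_{\tau(1)}\geq\dots\geq x_{\tau(d)}$ we have
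\[
\deg_g(\xi)=\sum_jx_{\tau(j)}\big(\delta(A_j)-\delta(A_{j-1})\big),\qquad A_j=\{\tau(1),\dots,\tau(j)\}.
\]
These formulas define a continuous piecewise linear function of $x\in\R^d$. Let $a=\tau(j)$, $b=\tau(j+1)$ and $A=A_{j-1}$. The linear form for $\tau$, minus the one for the ordering with $a$ and $b$ exchanged, equals
\[
(x_a-x_b)\big(\delta(A\cup\{a\})+\delta(A\cup\{b\})-\delta(A)-\delta(A\cup\{a,b\})\big).
\]
The second factor is nonpositive by the standard covolume inequality
\[
\norm{gv_{W\cap W'}}\,\norm{gv_{W+W'}}\leq\norm{gv_W}\,\norm{gv_{W'}}.
\]
So the function is concave across each wall, and hence concave.

(ii) We show that $\deg_g(\xi)+\sum_Pm_P(\xi)\log\norm{gp_P}$ does not depend on $g$. For $q\in\bs G(\Q)$, the vectors $v_{qW}$ and $p_{qPq^{-1}}$ are multiples of $qv_W$ and $qp_P$. We may therefore assume that $\xi=\sum c_i\omega_i$ with $c_i\geq0$. The expression is left $K$-invariant. It is right invariant under the subgroup ${}^0\!P_0$ of $P_0$ on which all $\Q$-characters have modulus one. By \eqref{eq:integral}, replacing $g$ by $g\exp Y$ with $Y\in\mf s$ changes it by $-\tr(Y\xi)+\sum c_i\,d\chi_i(Y)=0$. Since $G=K\cdot{}^0\!P_0\cdot\exp\mf s$, it is a constant $\beta(\xi)$.

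The function $\beta$ is $\Gamma$-invariant because $v_{\gamma W}=\pm\gamma v_W$ and $p_{\gamma P\gamma^{-1}}=\pm\gamma p_P$. It is continuous and positively homogeneous on each chamber. Up to equivalence and the action of $\Gamma$ there are finitely many chambers, so $\beta(\xi)=O(|\xi|)$.

(iii) By (ii), the difference is $-\sum_Pm_P(\xi)\log(\norm{hgp_P}/\norm{gp_P})$. Each logarithm is at most $\ell(h)$ in absolute value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
Let $\cC^L=\{\xi\in\cC:L\subset P_\xi\}$. It meets each apartment in a convex cone, because $W^t_{\xi+\xi'}=\sum_s(W^s_\xi\cap W^{t-s}_{\xi'})$ for $\xi,\xi'$ in one apartment. Define
\[
\phi_g(\xi)=\deg_g(\xi)-\tfrac12|\xi|^2,\qquad F(g)=\sup_{\xi\in\cC^L}\phi_g(\xi)\geq0.
\]
If $L$ is trivial, $F$ is right $\Gamma$-invariant since $\deg_{g\gamma}(\xi)=\deg_g(\Ad(\gamma)\xi)$.

We check that the supremum is attained. For fixed $g$ and $R$, only finitely many $P$ have $\norm{gp_P}\leq R$. By Lemma \ref{lem:deg}(ii), $\deg_g(\xi)/|\xi|$ is bounded above. So $F(g)<\infty$, and a maximizing sequence $(\xi_n)$ has bounded length. Passing to a subsequence and to equivalent elements, write
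\[
\xi_n=\Ad(\gamma_nq)\sum_ic_{n,i}\,\omega_i,\qquad\gamma_n\in\Gamma,\quad q\in\Xi,\quad 0\leq c_{n,i}\to c_i .
\]
We may assume that for each $i$, the group $P_{n,i}=\gamma_nqP_i(\gamma_nq)^{-1}$ is either independent of $n$ or satisfies $\norm{gp_{P_{n,i}}}\to\infty$. In the second case $c_i=0$, since otherwise $\phi_g(\xi_n)\to-\infty$; moreover the contribution of $P_{n,i}$ to $\deg_g(\xi_n)$ is eventually nonpositive. Hence $\xi=\Ad(\gamma_1q)\sum c_i\omega_i$ lies in $\cC^L$ and satisfies $\phi_g(\xi)\geq\lim\phi_g(\xi_n)$.

Choose a maximizer $\xi_g$ for each $g$, and put $m_P(g)=m_P(\xi_g)$. Maximality along the ray through $\xi_g$ gives
\[
\deg_g(\xi_g)=|\xi_g|^2,\qquad F(g)=\tfrac12|\xi_g|^2 .
\]
With Lemma \ref{lem:deg}(ii), this yields (b) and the first half of (c). For the second half, write $P=qP_iq^{-1}\in\cP^L$ and use $F(g)\geq\phi_g(\Ad(q)\omega_i)$.

Now move $\xi=\xi_g$ and $\xi'=\xi_{hg}$ into a common apartment, and put $\rho=|\xi-\xi'|$. The segment between them lies in $\cC^L$. By maximality and Lemma \ref{lem:deg}(i),
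\[
\phi_g(\xi')\leq\phi_g(\xi)-\tfrac12\rho^2,\qquad\phi_{hg}(\xi)\leq\phi_{hg}(\xi')-\tfrac12\rho^2 .
\]
The function $D=\phi_{hg}-\phi_g$ is $\kappa$-Lipschitz on the apartment, with $\kappa=O(\ell(h))$. Adding the two inequalities gives $\rho^2\leq D(\xi')-D(\xi)\leq\kappa\rho$. So $\rho\leq\kappa$, which proves (a). Finally,
\[
F(hg)=\phi_g(\xi')+D(\xi')\leq F(g)-\tfrac12\rho^2+D(\xi)+\kappa\rho\leq F(g)+D(\xi)+\tfrac12\kappa^2,
\]
which is (d).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
For $c\in\Sigma$, $h\in G$ and $z=gP_0\in G/P_0$, put
\[
\sigma_c(h,z)=\sum_ic_i\log\frac{\norm{hgp_i}}{\norm{gp_i}} .
\]
This is continuous in all variables, and $\sigma_c(h'h,z)=\sigma_c(h',hz)+\sigma_c(h,z)$.

\begin{proof}[Proof of $(1)\implies(2)$]
Suppose that (2) fails. Then for every $(c,z)$ the function $\sigma_c(\cdot,z)$ is unbounded above on $H$. Since $\Sigma\times G/P_0$ is compact, there is a finite set $E\subset H$ with
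\begin{equation}\label{eq:push}
\max_{h\in E}\sigma_c(h,z)>1\qquad\text{for all }(c,z)\in\Sigma\times G/P_0 .
\end{equation}
Take $F$ and $m_P$ from Proposition \ref{prop:height} with $L$ trivial. Given $x\in X$, choose $g\Gamma\in Hx$ with $F(g)\leq\inf_{Hx}F+1$. We claim that
\begin{equation}\label{eq:bound}
m(g)\leq1+B\max_{h\in E}\ell(h)^2 .
\end{equation}
We may assume that $m(g)>0$. The $P$ with $m_P(g)>0$ form a flag, so the sum in (d) equals $m(g)\sigma_c(h,z)$ for some $(c,z)$ independent of $h$. Choose $h\in E$ with $\sigma_c(h,z)>1$. Since $hg\Gamma\in Hx$,
\[
F(g)-1\leq F(hg)\leq F(g)-m(g)+B\ell(h)^2 ,
\]
and \eqref{eq:bound} follows. By (c) and Lemma \ref{lem:compact}, $g\Gamma$ lies in a compact set that does not depend on $x$. So (1) fails.
\end{proof}

\begin{proof}[Proof of $(2)\implies(3)\implies(1)$]
Let $g$ and $c$ be as in (2). For $s\in S^\circ$ and $h\in H$,
\[
\min_i\norm{hgsp_i}\leq\prod_i\norm{hgsp_i}^{c_i}=\prod_i\chi_i(s)^{c_i}\prod_i\norm{hgp_i}^{c_i}.
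\]
Letting all $\chi_i(s)$ tend to $0$ gives (3) with $v_i=p_i$.

If $v_i$ is a nonzero rational vector, then $\Gamma v_i$ consists of nonzero vectors of a lattice. So $\min_i\norm{gv_i}$ is bounded away from zero when $g\Gamma$ ranges over a compact set. Hence (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
A uniformly non-divergent semigroup fails (2), so it contains a finite set $E$ satisfying \eqref{eq:push}. By compactness this condition survives small perturbations of $E$. It is all that we used to prove uniform nondivergence.
\end{proof}

For the rest of this section, $H$ is a group with Zariski closure $\bs H$.

\begin{proof}[Proof of $(2)\implies(4)$]
Let $I$ be the support of $c$ and let $H_0=H\cap\bs H^\circ$. For $i\in I$, put $w_i=gp_i$ and $W_i=\operatorname{span}(H_0w_i)$.

Let $T_i\in\operatorname{End}(W_i)$, $i\in I$, have norm one. Each condition $T_ifw_i\neq0$ defines a nonempty Zariski open set of $f$ in the irreducible variety $\bs H^\circ$. So some $f\in H_0$ satisfies all of them. By compactness there is $\ep>0$, independent of $(T_i)$, such that some $f\in H_0$ has $\norm{T_ifw_i}\geq\ep$ for all $i\in I$. Apply this to $T_i=h|_{W_i}/\norm{h|_{W_i}}$, and use (2) for the element $hf$. We get
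\[
\sup_{h\in H_0}\prod_{i\in I}\norm{h|_{W_i}}^{c_i}<\infty .
\]
Multiply the bounds for $h$ and $h^{-1}$. Each of the numbers $\norm{h|_{W_i}}\norm{h^{-1}|_{W_i}}$ is at least one, so each is bounded on $H_0$.

Put $\theta_i(h)=|\det(h|_{W_i})|^{1/\dim W_i}$. The operators $\theta_i(h)^{-1}h|_{W_i}$, $h\in H_0$, form a bounded group, so they preserve an inner product. Thus $H_0$ acts on $W_i$ by similarities, and by Zariski density so does $\bs H^\circ(\R)$. It follows that $H^+$ acts trivially on $W_i$, and that $h_\hyp$ acts by the scalar $\theta_i(h)$ for $h\in H_0$. The homomorphism $\prod\theta_i^{c_i}$ is bounded on $H_0$, hence trivial.

Finally, any $h\in H$ has a power $h^n\in H_0$ with $n\geq1$. The element $h_\hyp$ has the same eigenvectors as $(h_\hyp)^n=(h^n)_\hyp$, and its eigenvalues are the positive $n$-th roots of those of $(h^n)_\hyp$. So (4) holds for all generators of $H^\sharp$.
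\end{proof}

\begin{proof}[Proof of $(4)\implies(2)$]
By the Levi decomposition, $\bs H(\R)^\circ=H^+K_1D$, where $K_1$ is compact and $D$ is the identity component of an $\R$-split torus commuting with $K_1$. The space $W$ of $H^+$-fixed vectors in $V$ is $\bs H(\R)$-invariant and contains $gp_i$ for $i\in I$. Give $W$ a $K_1$-invariant norm.

Let $h=ukd\in H\cap\bs H(\R)^\circ$, with $u\in H^+$, $k\in K_1$ and $d\in D$. Then $h$ acts on $W$ as $kd$, and $h_\hyp$ acts as $d$. So $hw$ and $h_\hyp w$ have the same norm for all $w\in W$. By (4), the product in (2), computed in this norm, is constant on $H\cap\bs H(\R)^\circ$. This subgroup has finite index in $H$, so (2) holds.
\end{proof}

\section{Proof of Theorem \ref{thm:universal}}\label{sec:universal}
Let $H$ be a connected uniformly non-divergent Lie subgroup. Removing the compact simple factors from a Levi subalgebra of $\mf h$ gives a connected normal subgroup $H_1$ with $H=K_1H_1$ for a compact group $K_1$. Then $H_1$ is uniformly non-divergent, and it suffices to treat $H_1$. So we assume that $\mf h=\mf m\ltimes\mf r$, where $\mf m$ is semisimple without compact factors and $\mf r$ is solvable.

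Let $N=[H,H]$. Its Lie algebra is $\mf n=\mf m\ltimes[\mf h,\mf r]$, and $[\mf h,\mf r]$ consists of nilpotent matrices. So $N$ is of unipotent type. The group $H$ acts commutatively on the space $V^N$ of $N$-fixed vectors, and every element of $H$ acts there as $\exp Y$ for some $Y\in\mf r$. We fix an inner product on $\mf r$ and use it to identify $\mf r$ with its dual.

\subsection{Independence of weights}
The Zariski closure of the radical of $H$ is a semidirect product of a torus and a unipotent group. It normalizes $\mf n$ and acts commutatively on $V^N$. For $Y\in\mf r$, let $\pi(Y)$ be the component of $Y$ in the $\R$-split part of the torus, and put $\mf a=\pi(\mf r)$. Then
\[
V^N=\bigoplus_{\lambda\in\Psi}V_\lambda,
\]
where $\Psi\subset\mf r^*$ is finite and $\pi(Y)$ acts on the $H$-invariant subspace $V_\lambda$ by the scalar $\lambda(Y)$. We write $w_\lambda$ for the components of $w\in V^N$. The other two components of $Y$ contribute a bounded factor and a polynomial factor to $\exp Y$ on $V^N$. Hence there is $B_H$ such that
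\begin{equation}\label{eq:growth}
\Big|\log\frac{\norm{\exp(Y)w}}{\norm w}-\lambda(Y)\Big|\leq B_H\log(2+|Y|)\qquad(Y\in\mf r,\ 0\neq w\in V_\lambda).
\end{equation}

\begin{lemma}\label{lem:indep}
Let $g\in G$, and suppose that $\Ad(g)\mf s_I$ centralizes $\mf n$. Then $gp_i\in V^N$ for $i\in I$, and the set $\{\lambda:(gp_i)_\lambda\neq0\text{ for some }i\in I\}$ has rank at least $|I|$.
\end{lemma}

\begin{proof}
The first claim holds because $N\subset gP_Ig^{-1}$. Suppose that the second fails. Then
\[
\mf a_0=\{Z\in\mf a:Zgp_i=0\text{ for all }i\in I\}
\]
has codimension less than $|I|$ in $\mf a$.

Let $J$ be the normalizer of $\mf n$ in $G$. Both $\mf a_0$ and $\Ad(g)\mf s_I$ are abelian $\R$-diagonalizable subalgebras of the Lie algebra of $J\cap gP_Ig^{-1}$. By conjugacy of maximal split tori, there is $b_1$ in this group such that $\Ad(b_1g)\mf s_I$ commutes with $\mf a_0$. As $\mf a_0$ kills $b_1gp_i$ for $i\in I$, identity \eqref{eq:trace} shows that $\mf a_0$ is orthogonal to $\Ad(b_1g)\mf s_I$ for the trace form.

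In the same way, there is $b_2$ in the centralizer of $\mf a_0$ in $J$ such that $\mf s'=\Ad(b_2b_1g)\mf s_I$ commutes with $\mf a$. The space $\mf s'$ still centralizes $\mf n$ and is still orthogonal to $\mf a_0$. Since $\dim\mf s'>\dim(\mf a/\mf a_0)$, some nonzero $\xi\in\mf s'$ is orthogonal to all of $\mf a$.

Using the Weyl group and rescaling, write $\xi=\Ad(g')\sum c_i\omega_i$ with $g'\in G$ and $c\in\Sigma$. The algebra $\mf a+\mf n$ centralizes $\xi$. So whenever $c_i>0$, the vector $g'p_i$ lies in a single $V_{\lambda_i}$. By \eqref{eq:trace},
\[
\sum_{c_i>0}c_i\lambda_i(Y)=\tr(\pi(Y)\xi)=0\qquad(Y\in\mf r).
\]
Since $H$ is uniformly non-divergent, it contains a finite set $E$ satisfying \eqref{eq:push}. A product $h$ of $n$ elements of $E$ acts on $V^N$ as $\exp Y$ with $|Y|=O(n)$. So $\sigma_c(h,g'P_0)=O(\log(2+n))$ by \eqref{eq:growth}. But \eqref{eq:push} and the cocycle identity produce such a product with $\sigma_c(h,g'P_0)>n$. For large $n$ this is a contradiction.
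\end{proof}

\subsection{Minimal sets}
The next proposition supplies a point at which Lemma \ref{lem:indep} applies to every invariant rational flag.

\begin{proposition}\label{prop:minimal}
For each $x\in X$ there are a point $g\Gamma\in\overline{Hx}$ and a connected reductive $\R$-subgroup $\bs L\subset\bs G$ such that $g^{-1}Ng\subset L$ and every $P\in\cP$ containing $g^{-1}Ng$ contains $L$.
\end{proposition}

\begin{proof}
All nonempty closed $H$-invariant sets meet one compact set. By Zorn's lemma, $\overline{Hx}$ contains a minimal such set. Let $\Omega$ be its preimage in $G$. For each of the countably many $\Q$-subgroups $\bs L$, the set
\[
\Omega(\bs L)=\{g\in\Omega:g^{-1}Ng\subset L\}
\]
is closed, so its boundary in $\Omega$ is nowhere dense. By Baire's theorem we can choose $g\in\Omega$ outside all these boundaries. Let $\bs L$ be the smallest $\Q$-subgroup containing $g^{-1}Ng$. It is connected, and $g$ has a relatively compact open neighborhood $O$ in $\Omega$ with $O\subset\Omega(\bs L)$. It remains to prove that $\bs L$ is reductive.

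Suppose that the Lie algebra $\mf u$ of its unipotent radical is nonzero. Let $v\in V_\Z$ be a primitive vector representing $\mf u$. It is fixed by $g^{-1}Ng$.

\smallskip
\textit{Step 1: for each compact $C'\subset X$, the set $\{hgv:h\in H,\ hg\Gamma\in C'\}$ is bounded.}
By minimality, $\Omega=HO\Gamma$. So there is a finite set $E'\subset H$ such that, whenever $hg\Gamma\in C'$, we have $hg\gamma\in E'O$ for some $\gamma\in\Gamma$. Since $H$ normalizes $N$, this gives $\gamma^{-1}g^{-1}Ng\gamma\subset L$. Thus $\bs L\subset\gamma\bs L\gamma^{-1}$, and so $\gamma$ normalizes $\bs L$. Hence $\gamma v=\pm v$ and $hgv\in\pm E'Ov$.

\smallskip
\textit{Step 2: a rational cocharacter.}
Take a nonzero rational $e\in\mf u$. The Jacobson--Morozov theorem over $\Q$ places $e$ in a rational $\mf{sl}_2$-triple. Let $s(t)$ be the associated $\Q$-cocharacter, with $\Ad(s(t))e=t^2e$. A vector of $V$ killed by $e$ has only nonnegative $s$-weights, and its component of weight zero is killed by the whole triple. This applies to $v$, and to $p_P$ for $P\in\cP^L$.

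We claim that the weight zero component $v_0$ of $v$ vanishes. Otherwise $v_0=\lim_{t\to0}s(t)v$ represents the subspace $\mf u_0=\lim_{t\to0}\Ad(s(t))\mf u$. This subspace contains $e$ and consists of nilpotent matrices. It is also normalized by the triple, so it contains the semisimple element of the triple. That is impossible.

\smallskip
\textit{Step 3: expanding $v$.}
Apply uniform nondivergence to the points $gs(n)^{-1}\Gamma$, $n=1,2,\dots$. We obtain $h_n\in H$, $\gamma_n\in\Gamma$ and a relatively compact sequence $(b_n)$ in $G$ with
\[
h_ng=b_n\gamma_ns(n).
\]
Let $D$ be a common denominator for the projections onto the $s$-weight spaces of $V$. If $w\in V_\Z$ is nonzero and all its weights are at least $k\geq0$, then $s(n)w$ is a nonzero element of $n^kD^{-1}V_\Z$. By Step 2, there is $\ep>0$ such that for all $n$,
\[
\norm{h_ngp_P}\geq\ep\quad(P\in\cP^L),\qquad\norm{h_ngv}\geq\ep n .
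\]
By the first inequality and Corollary \ref{cor:DM}, there are $u_n\in N$ with $u_nh_ng\Gamma\in C_\ep$. By the second, $u_nh_ngv=h_ngv$ is unbounded. This contradicts Step 1.
\end{proof}

\subsection{A fixed point argument}
We use Rado's theorem \cite{Ra}: finitely many finite subsets of a vector space admit linearly independent representatives, provided that the union of any $k$ of them has rank at least $k$.

\begin{proposition}\label{prop:brouwer}
Let $g\in G$, and let $\bs L$ be a connected reductive $\R$-subgroup with $g^{-1}Ng\subset L$. Let $m$ be the function given by Proposition \ref{prop:height} for $L$. Then $m(\exp(Y)g)=0$ for some $Y\in\mf r$.
\end{proposition}

\begin{proof}
For nonempty $I$, consider the compact set
\[
Z_I=\{zP_I\in G/P_I:gLg^{-1}\subset zP_Iz^{-1}\}.
\]
A reductive subgroup of a parabolic subgroup lies in a Levi subgroup \cite{Mo2}. So each point of $Z_I$ has a representative $z$ for which $\Ad(z)\mf s_I$ centralizes $gLg^{-1}\supset N$, and Lemma \ref{lem:indep} applies to $z$. For $w\in V^N$, put $\Psi_\ep(w)=\{\lambda:\norm{w_\lambda}>\ep\norm w\}$. By compactness there is $\ep>0$ such that $\bigcup_{i\in I}\Psi_\ep(zp_i)$ has rank at least $|I|$ for all $I$ and all $zP_I\in Z_I$.

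Put $\Psi_P=\Psi_\ep(gp_P)$ for $P\in\cP^L$. Subsets of flags are flags. So by Rado's theorem, for each flag $\Phi\subset\cP^L$ the sets $\Psi_P$, $P\in\Phi$, have linearly independent representatives.

We next make one choice that works for all flags. For each type $i$ and each nonempty $\Psi'\subset\Psi$, choose a point $\mu(i,\Psi')$ in the convex hull of $\Psi'$. Put $\mu_P=\mu(i,\Psi_P)$ if $P$ has type $i$. For a given flag $\Phi$, linear independence of $(\mu_P)_{P\in\Phi}$ is a Zariski open condition on these choices. It can be satisfied, because the members of $\Phi$ have distinct types. Only finitely many different conditions occur, so a generic choice satisfies all of them. Hence there is $\delta>0$ such that, for every flag $\Phi\subset\cP^L$, every convex combination of $(\mu_P)_{P\in\Phi}$ has norm at least $\delta$.

The norms $\norm{gp_P}$ are bounded away from zero. Apply \eqref{eq:growth} to the components $(gp_P)_\lambda$ with $\lambda\in\Psi_P$, and take a convex combination. We get a constant $B_1$ with
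\begin{equation}\label{eq:lower}
\mu_P(Y)\leq\log\norm{\exp(Y)gp_P}+B_1\log(2+|Y|)\qquad(P\in\cP^L,\ Y\in\mf r).
\end{equation}

Suppose that $m(\exp(Y)g)>0$ for all $Y\in\mf r$. By Proposition \ref{prop:height}(a),
\[
\nu(Y)=\frac1{m(\exp(Y)g)}\sum_Pm_P(\exp(Y)g)\,\mu_P
\]
is a continuous vector field on $\mf r$ with $|\nu|\geq\delta$. By \eqref{eq:lower} and Proposition \ref{prop:height}(b),
\[
\langle\nu(Y),Y\rangle\leq B+B_1\log(2+|Y|).
\]
By Brouwer's theorem, the map $Y\mapsto R\,\nu(Y)/|\nu(Y)|$ has a fixed point in the closed ball of radius $R$. At that point $\langle\nu(Y),Y\rangle=R|\nu(Y)|\geq\delta R$. For large $R$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $B$ be the constant of Proposition \ref{prop:height} and let $\ep_0=e^{-B}$. Let $C$ be a compact neighborhood of the set $C_{\ep_0}$ of Corollary \ref{cor:DM}. It does not depend on $H$.

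Given $x\in X$, take $g$ and $\bs L$ from Proposition \ref{prop:minimal}, take $Y$ from Proposition \ref{prop:brouwer}, and put $y=\exp(Y)g$. By Proposition \ref{prop:height}(c), $\norm{yp_P}\geq\ep_0$ for all $P\in\cP^L$. These are exactly the $P\in\cP$ that contain $y^{-1}Ny=g^{-1}Ng$. So $Ny\Gamma\subset\overline{Hx}$ meets $C_{\ep_0}$, and therefore $Hx$ meets $C$.
\end{proof}

\begin{remark}
If $H$ is abelian, Proposition \ref{prop:brouwer} applies to every $g$ with $\bs L$ trivial. So every orbit of a connected abelian uniformly non-divergent group meets the semistable locus $\{F=0\}$ itself. For the diagonal group of $\mathrm{SL}_d(\R)$, this gives another proof of Solan's theorem \cite{So} that every orbit contains a stable lattice. We make no such claim for nonabelian $H$.
\end{remark}

\section{Nondivergence in nonarithmetic quotients}\label{sec:nonarith}
Let $\bs G$ and $\Gamma$ be as in Theorem \ref{thm:nonarith}. By the arithmeticity theorem \cite{Ma}, after passing to a commensurable lattice we have
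\[
\bs G=\bs G'\times\bs G_0\times\dots\times\bs G_k,\qquad\Gamma=\Gamma'\times\Gamma_0\times\dots\times\Gamma_k .
\]
Here $\Gamma'$ is cocompact, $\Gamma_0$ is arithmetic for a $\Q$-structure on $\bs G_0$, and for $j\geq1$ the group $G_j$ has real rank one and $\Gamma_j$ is not cocompact. We embed $G$ block diagonally in a special linear group, and we identify a parabolic subgroup of a factor with its preimage in $G$.

Let $\cP_0$ be the set defined in Section \ref{sec:prelim} for $\bs G_0$. For $j\geq1$, let $\cP_j$ be the set of proper parabolic subgroups of $G_j$ whose unipotent radical meets $\Gamma_j$ in a lattice. By Garland--Raghunathan \cite{GR} (see also \cite[Section 6]{ZZ2}), $\cP_j$ is a finite union of $\Gamma_j$-conjugacy classes. Moreover, the vectors $p_P$ representing the unipotent radicals can be scaled so that:
\begin{itemize}
\item $p_{\gamma P\gamma^{-1}}=\pm\gamma p_P$ for $\gamma\in\Gamma_j$;
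\item for each $g\in G_j$, at most one $P\in\cP_j$ has $\norm{gp_P}\leq1$;
\item Lemma \ref{lem:compact} holds for $G_j/\Gamma_j$.
\end{itemize}

Put $\cP=\bigsqcup_j\cP_j$. The list $P_1,\dots,P_r$ consists of the standard members of $\cP_0$ and one member of each $\cP_j$, $j\geq1$. Let $P_0$ be their intersection. Let $\bs S$ be the product of the maximal $\Q$-split torus of $\bs G_0$ and a maximal $\R$-split torus of each $P_0\cap G_j$, $j\geq1$. Define $p_i$, $\chi_i$ and $\omega_i$ as before. A flag is the union of a flag in $\cP_0$ and at most one member of each other $\cP_j$. It has the form $\{qP_iq^{-1}:i\in I\}$ with $q\in G$.

\begin{proof}[Proof of Theorem \ref{thm:nonarith}]
Lemma \ref{lem:compact} holds factor by factor, and it gives $(3)\implies(1)$ when $v_i=p_i$. Identity \eqref{eq:trace} holds in a rank one factor because both sides vanish on the compact and unipotent parts of the parabolic subalgebra. Apart from these facts, Sections \ref{sec:main} and \ref{sec:universal} use the lattice only through Proposition \ref{prop:height}, Corollary \ref{cor:DM} and Proposition \ref{prop:minimal}. We prove these three in the present setting.

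\smallskip
\textit{Proposition \ref{prop:height}.}
On $G_0$ use the functions already constructed, for the projection of $L$. For $P\in\cP_j\cap\cP^L$ with $j\geq1$, put $m_P(g)=\max(0,-\log\norm{gp_P})$, and add $\frac12m_P(g)^2$ to $F$. For given $g$ and $h$, at most two members of $\cP_j$ contribute at $g$ or $hg$. After enlarging $B$, properties (a), (b) and (c) are immediate. Property (d) holds because $t\mapsto\frac12\max(0,t)^2$ has a $1$-Lipschitz derivative.

\smallskip
\textit{Corollary \ref{cor:DM}.}
Theorem \ref{thm:DM} passes to finite products, so it suffices to know it for $G_j/\Gamma_j$ with $j\geq1$. This goes back to Dani \cite{Da}, and we recall the argument. Assume that $\ep\leq1$. The functions $\norm{u_tgp_P}^2$ are polynomials in $t$ of bounded degree. At most one is below $\ep^2$ at $t=0$, and by hypothesis that one is not constant. So for large $T$, none stays below $\ep^2$ on all of $[0,T]$. The maximal subintervals on which one of them is below $\ep^2$ are pairwise disjoint, and on each the corresponding polynomial has supremum $\ep^2$. By the Remez inequality, it is below $\ep'$ on at most a $\delta$-fraction of that interval, for some $\ep'>0$ depending only on $\ep$, $\delta$ and the degree. Now apply Lemma \ref{lem:compact}.

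\smallskip
\textit{Proposition \ref{prop:minimal}.}
Choose $g\in\Omega$ outside the boundaries of all $\Omega(\bs L)$, where $\bs L$ now runs over $\cP$ and over the preimages of the $\Q$-subgroups of $\bs G_0$. Let $\bs L_0$ be the smallest $\Q$-subgroup of $\bs G_0$ containing the projection of $g^{-1}Ng$. Steps 1--3 show that $\bs L_0$ is reductive. The only addition is that $s(n)\in G_0$ fixes $p_P$ for $P\notin\cP_0$, so $\norm{h_ngp_P}$ is bounded away from zero for these $P$ as well.

Now let $j\geq1$ be such that $N$ projects nontrivially to $G_j$. We claim that no $Q\in\cP_j$ contains $g^{-1}Ng$. Suppose that one does. It is unique, since a nontrivial unipotent element of $G_j$ lies in only one proper parabolic subgroup. Take $O\subset\Omega(\bs Q)$. Step 1 then holds with $v=p_Q$, because uniqueness forces the element $\gamma$ there to normalize $Q$.

Choose $s_n\in Q\cap G_j$ with $s_np_Q=np_Q$, and choose $h_n\in H$ such that the points $h_ngs_n^{-1}\Gamma$ lie in a compact set. By Lemma \ref{lem:compact}, there is $\ep>0$ with $\norm{h_ngp_Q}\geq\ep n$ and $\norm{h_ngp_P}\geq\ep$ for all $P\notin\cP_j$. As in Step 3, Corollary \ref{cor:DM} contradicts Step 1. This proves the claim.

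The product of $\bs G'$, $\bs L_0$, and those $\bs G_j$, $j\geq1$, to which $N$ projects nontrivially is therefore a group $\bs L$ with the required properties.
\end{proof}

\end{document}
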